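# Finite presentations and coherence for weak $n$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $n$, weak $n$-categories can be defined by finitely many operations and finitely many equations, and that this definition satisfies a coherence theorem. More precisely, Leinster's operad for weak $\omega$-categories contains a contractible suboperad which is freely generated by finitely many operations in each dimension, and there is an algorithm which lists these operations. We show that the resulting notion of weak $n$-category is equivalent to that of Batanin and Leinster.

## 1. Introduction

There are two ways to give an algebraic definition of weak $n$-category. The first is to list finitely many operations and axioms, and then prove a **coherence theorem** saying that all other expected equations follow. This is how bicategories and tricategories are treated. The second is to add one cell for every coherence problem. This works for all $n$, but it produces infinitely many operations and axioms. In this paper we prove that the first kind of definition exists in every dimension.

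### 1.1. Results

A **signature** is a list of operations on globular sets. Each operation takes a pasting diagram of cells and returns a cell, whose source and target are prescribed using operations of lower dimension. There are no equations. A signature is **contractible** if all composites and all coherence cells can be built from its operations. Precise definitions are in Section 2.

Leinster's weak $\omega$-categories are the algebras for the signature $\mathcal L$ which has one operation for each possible arity, source and target. It has infinitely many operations in each positive dimension.

**Theorem 1.1.** *There is a contractible signature $\mathcal Q\subset\mathcal L$ with finitely many operations in each dimension, and an algorithm which, given $m$, lists its operations of dimension $m$. Moreover, any signature with finitely many operations in each dimension is contained in a contractible signature with the same property.*

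Reading the operations of dimension $n+1$ as equations gives a notion of **$\mathcal Q$-$n$-category**. This is an $n$-globular set with finitely many operations, subject to finitely many equations between parallel $n$-cells. The $\mathcal L$-$n$-categories are the Batanin–Leinster weak $n$-categories.

**Theorem 1.2.** *Let $n\geq 0$.*

1. *Two parallel $n$-cells in the free $\mathcal Q$-$n$-category on a globular set are equal if and only if they have the same image in the free strict $n$-category.*
2. *The forgetful functor $U$ from $\mathcal L$-$n$-categories to $\mathcal Q$-$n$-categories has a section $V$ which preserves underlying globular sets. Each $\mathcal L$-$n$-category $Y$ is connected to $VUY$ by a natural span of strict functors which are surjective equivalences.*

In particular, for each $n$ there is a single first order sentence whose models are weak $n$-categories. Both theorems follow from the next one, which says that finitely many operations never need infinitely many axioms.

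**Theorem 1.3.** *Let $\mathcal O$ be a contractible $k$-signature with finitely many operations of dimension $<k$. Then one can delete all but finitely many of its operations of dimension $k$ and still have a contractible $k$-signature.*

The idea of the proof is to cut a pasting diagram in two. Any term which crosses the cut is equivalent to a composite of two terms, one from each side. We construct this equivalence by recursion on terms. The recursion has finitely many clauses, and these do not depend on the pasting diagram. So finitely many coherence cells reduce the coherence problem for any pasting diagram to that for smaller ones.

To write down the clauses, we need to know that adjoining an equivalent copy of a cell does not destroy coherence (Theorem 4.1). To make each clause finite, we need a finite notion of coherent equivalence (Proposition 5.1).

### 1.2. Future work

Our algorithm is a search which we prove terminates. It is not practical, and we obtain no explicit bound on the number or size of the operations. The pentagon and the interchange law suggest asking whether the operations of dimension $m$ can be chosen so that their arities are trees with at most $m+1$ edges.

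We also do not prove the analogue of Theorem 1.1 in which strict equations are imposed in low dimensions. Our proof uses the freeness of signatures in an essential way.

### 1.3. Relation to [1]

In [1], Araújo gives a finite presentation of the monad for $n$-sesquicategories, which have strict composition and no interchange laws. He proposes to add coherence cells until any two composites with the same pasting diagram are connected. In [2] he asks for finite descriptions of the resulting monads, announcing one for $n=3$ and work in progress for $n=4$. Bar and Vicary [3] propose lists of coherence generators in dimensions $\leq 5$.

Behind these projects is the question of whether finitely many generators can account for all coherence in a given dimension. We answer it for fully weak $n$-categories. The version relative to $n$-sesquicategories is an instance of the problem left open in Section 1.2.

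### 1.4. Relation to other work

Contractible globular operads are due to Batanin [5], and we use Leinster's version [18]. For descriptions of Leinster's operad by generators and terms, see [8] and [9].

Finite definitions with coherence theorems are known for $n=2$ [19] and $n=3$ [10], [13]. For $n=4$, Trimble has written down a definition of tetracategory [21], and semistrict $4$-categories are studied in [7]. Griffiths constructs presentations of several globular operads for $n\leq4$ in [11]. To our knowledge, no finite definition with a coherence theorem was known for general $n$. Such finiteness is not automatic, since a $2$-category with a finite convergent presentation can fail to have finite derivation type [12]. For $\infty$-operads, a related bound on arities is proved in [4].

Proving coherence by carrying a normalizing equivalence through a recursion on terms is the method of Beylin and Dybjer [6]. We combine it with the classical method of acyclic models. Theorem 4.1 is an analogue for higher categories of Henry's pushout conjecture for higher groupoids [15], which is proved in the recent preprint [20]. We take the word *expansion* from there, but do not use its results. The use of cylinders for statements of this kind comes from [16] and [17]. For a coherent walking equivalence in the strict setting, see [14].

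## 2. Signatures and their algebras

Until the end of Section 5.2 we fix $k\geq0$. Globular sets have cells in dimensions $0,\dots,k$, and a **strict category** is a strict $k$-category. Identities on a cell include iterated identities.

### 2.1. Pasting diagrams and strict categories

We write $D_m$ for the $m$-globe and $\partial D_m$ for its boundary. We also write $\partial D_{k+1}$ for the globular set generated by two parallel $k$-cells. An **$m$-boundary** in $X$ is a map $\partial D_m\to X$, and a **filler** is an extension to $D_m$.

**Definition 2.1.** A map of globular sets $X\to Y$ **has lifts over** a cell $u$ of $Y$ if every boundary in $X$ which maps to the boundary of $u$ has a filler which maps to $u$. It is **acyclic** if it has lifts over every cell.

Acyclic maps are closed under composition, pullback, retracts and filtered colimits.

Given $(k-1)$-globular sets $B_1,\dots,B_r$, let $[B_1,\dots,B_r]$ be the globular set with objects $0,\dots,r$, with hom $B_a$ from $a-1$ to $a$, and with no other cells. The **pasting diagrams** are the globular sets generated by this construction, starting from $[\ ]=D_0$.

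Given strict $(k-1)$-categories $A_1,\dots,A_r$, let $[A_1,\dots,A_r]$ be the strict category with objects $0,\dots,r$ whose hom from $a$ to $b$ is $A_{a+1}\times\dots\times A_b$ if $a\leq b$ and empty otherwise. A functor from it to $C$ consists of objects $c_a$ and functors $A_a\to C(c_{a-1},c_a)$. In both settings we write $\Sigma$ for $[-]$.

Let $T$ be the free strict category monad. We use the following facts (see [18, Chapter 8]).

* $T[B_1,\dots,B_r]=[TB_1,\dots,TB_r]$.
* The naturality squares of the unit and multiplication of $T$ are pullbacks.
* A pasting diagram $\rho$ of dimension $\leq m$ has a total composite $\langle\rho\rangle_m$, which is an $m$-cell of $T\rho$. Every $m$-cell of $TB$ is the image of some $\langle\rho\rangle_m$ under a map $\rho\to B$.

### 2.2. Signatures

**Definition 2.2.** We define signatures and their algebras by induction on $k$. The only $0$-signature is empty, and its algebras are sets.

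A **$k$-signature** is a $(k-1)$-signature together with a set of **operations of dimension $k$**. Each such operation $g$ has

1. an **arity** $\rho_g$, which is a pasting diagram of dimension $\leq k$;
2. a source $s(g)$ and a target $t(g)$, which are parallel $(k-1)$-cells in the free algebra for the $(k-1)$-signature on the truncation of $\rho_g$.

We require the images of $s(g)$ and $t(g)$ in $T\rho_g$ to be the source and target of $\langle\rho_g\rangle_k$.

An **algebra** is a globular set $X$ whose truncation is an algebra for the $(k-1)$-signature, together with a $k$-cell
$$g(x)\colon s(g)(x)\to t(g)(x)$$
for each operation $g$ of dimension $k$ and each $x\colon\rho_g\to X$. Maps of algebras preserve the operations strictly. A strict category is an algebra, with $g(x)$ the composite of $x$.

We write $FB$ for the free algebra on $B$. A **cell extension** is a map obtained by successively adjoining fillers, that is, a transfinite composite of pushouts of the maps $F\partial D_m\to FD_m$. The adjoined cells are its **generators**. Cell extensions have the left lifting property against acyclic maps of algebras. An algebra is **cellular** if it is a cell extension of the empty algebra.

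Since there are no equations, the $m$-cells of a cellular algebra are **terms**. A term is either a generator of dimension $m$, or a formal expression $g(x)$, where $g$ has dimension $m$ and $x$ maps $\rho_g$ to previously constructed terms. In particular, cell extensions of cellular algebras are injective, and adjoining generators of dimension $\geq m$ does not change the cells of dimension $<m$.

**Lemma 2.3.**

1. *For every map of globular sets $B'\to B$ we have $FB'=FB\times_{TB}TB'$.*
2. *Let $X$ be a cellular algebra with a map to $TB$, and let $B'\subset B$. A term of $X$ which lies over $TB'$ involves only generators which lie over $TB'$.*

*Proof.* For (1), let $y\in FB$ and $u\in TB'$ have the same image. We show by induction on $y$ that they come from a unique term of $FB'$. If $y$ is a generator, this is the pullback property of the unit of $T$. Suppose $y=g(x)$. By the pullback property of the multiplication, the image of $x$ in $TB$ lifts uniquely to a map $\rho_g\to TB'$ with composite $u$. By induction, each cell of $x$ then lifts uniquely to $FB'$. By uniqueness, these lifts respect sources and targets.

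For (2), the same pullback property shows that if the composite of a pasting diagram in $TB$ lies in $TB'$, then so do all its cells. Now use induction on terms. ∎

Part (1) says that $F$ is the monad of a globular operad.

**Definition 2.4.** A $k$-signature is **contractible** if $F\pi\to T\pi$ is acyclic for every pasting diagram $\pi$. A **signature** is a compatible sequence of $k$-signatures, one for each $k$. It is contractible if all of these are.

By Lemma 2.3(1), every lifting problem for $FB\to TB$ is the image of a lifting problem for some $F\rho\to T\rho$ over a total composite. So it is enough to check contractibility over total composites, and contractibility implies that $FB\to TB$ is acyclic for every globular set $B$.

**Example 2.5.** The signature $\mathcal L$ has, in each positive dimension, exactly one operation for each triple $(\rho,s,t)$ allowed by Definition 2.2. It is contractible by the preceding observation.

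### 2.3. Resolutions and intervals

From now on we fix a contractible $k$-signature.

**Definition 2.6.** A **resolution** of a strict category $C$ is a cellular algebra $X$ with an acyclic map of algebras $X\to C$.

**Definition 2.7.** Let $0\leq j\leq k$, and denote the two $j$-cells of $\partial D_{j+1}$ by $i_0,i_1$. A **$j$-interval** is a resolution $I\to TD_j$ such that

1. $I$ is a cell extension of $F\partial D_{j+1}$ by generators of dimension $>j$;
2. $i_0$ and $i_1$ lie over the top cell of $D_j$, and the generators of dimension $>j$ lie over identities on this cell.

It is **finite** if it has finitely many generators.

Intervals exist. For $m=j+1,\dots,k$ in turn, adjoin a filler for each $m$-boundary lying over the boundary of the $m$-dimensional identity on the top cell. There are lifts in dimensions $\leq j$, because the cells of dimension $<j$ are those of $FD_j$. The remaining cells of $TD_j$ belong to $T\partial D_j$. Boundaries over these lie in $F\partial D_j$ by Lemma 2.3(2), and can be filled there.

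Exchanging $i_0$ and $i_1$ in an interval gives an interval. By lifting against $FD_j\to TD_j$, every interval has a **retraction** $I\to FD_j$ over $TD_j$ which sends both $i_0$ and $i_1$ to the top cell.

**Definition 2.8.** Let $X$ be an algebra over a strict category $C$, and let $x$ be a $j$-cell of $X$. An **expansion of level $j$** at $x$ is the pushout of $x\colon FD_j\to X$ and $i_0\colon FD_j\to I$, for some $j$-interval $I$. We regard it as an algebra over $C$ using $I\to TD_j\to C$.

So an expansion adjoins a new cell $i_1$ together with a coherent equivalence from $x$ to it.

**Notation 2.9.** For $-1\leq j\leq k$, we denote by $\mathrm H(j)$ the statement that every expansion of level $>j$ of a resolution is a resolution.

## 3. Patterns

A pattern is a natural way of writing the cells of a strict category as composites. In this section we associate to a pattern an algebra $E(Y)$, whose cells are cells of $Y$ equipped with an equivalence to such a composite.

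### 3.1. Patterns and their models

**Definition 3.1.** A **pattern** on a globular set $B$ consists of the following data.

1. An algebra $M$, whose cells are called **colours**.
2. For each colour $c$, a globular set $B_c$ under $B$, with maps $B_{s(c)}\to B_c\leftarrow B_{t(c)}$ satisfying the coglobular identities. For a map of globular sets $x\colon Z\to M$, we write $B_x$ for the colimit under $B$ of the $B_{x(p)}$, indexed by the cells $p$ of $Z$. We require $B_c$ to be obtained from $B_{\partial c}$ by adding cells of the same dimension as $c$. These are the **variables** of $c$.
3. For each strict category $C$ under $B$, an algebra structure on the globular set
$$N(C)=\{(c,\varphi): c\in M,\ \varphi\colon B_c\to C\text{ a map under }B\}$$
such that $N(C)\to M$ is a map of algebras, and a map of algebras $\varepsilon\colon N(C)\to C$. Both must be natural in $C$.

The pattern is **$j$-exact** if, in dimensions $\leq j$, the algebra $M$ coincides with $FB$, the colours have no variables, and $\varepsilon$ is the map $FB\to C$. Every pattern is $(-1)$-exact.

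**Example 3.2.** The **constant pattern** on $B$ has $M=TB$ and no variables. Here $N(C)=TB$, and $\varepsilon$ is the functor induced by $B\to C$.

For the rest of this section, we assume $\mathrm H(j)$. We fix a $j$-exact pattern and an $m$-interval $I_m$ for each $m>j$.

**Construction 3.3.** By induction on dimension, we define for each colour $c$ a factorization
$$FB_c\to J_c\to TB_c$$
and a cell $z_c\in J_c$ lying over $\varepsilon(c,B_c\to TB_c)$, compatibly with sources and targets. For $x\colon Z\to M$, we write $J_x$ for the colimit under $FB$ of the $J_{x(p)}$.

If $c$ has dimension $\leq j$, we set $J_c=FB$ and $z_c=c$.

Let $c$ have dimension $m>j$. First let $J_c^-$ be obtained from $J_{\partial c}$ by adjoining the variables of $c$ as generators. Next choose a cell $n_c\in J_c^-$ which lies over $\varepsilon(c,B_c\to TB_c)$ and fills the boundary formed by the cells $z$ of $J_{\partial c}$. Finally, let $J_c$ be the expansion of $J^-_c$ at $n_c$ by $I_m$, and let $z_c=i_1$.

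To see that $n_c$ exists, note that the boundary of a variable consists of variables and cells of $B$. So, in building $J_c^-$ or $J_x$, we can adjoin all the variables first. This shows that $J_c^-$ and $J_x$ are obtained from $FB_c$ and $FB_x$ by expansions of level $>j$. By $\mathrm H(j)$, **they are resolutions of $TB_c$ and $TB_x$**.

### 3.2. The algebra $E(Y)$

Let $Y$ be an algebra under $FB$ and over a strict category $C$. We define $E(Y)$ to be the globular set of pairs $(c,f)$, where $c$ is a colour and $f\colon J_c\to Y$ is a map under $FB$ whose composite to $C$ factors through $J_c\to TB_c$. It is functorial in the pair $Y\to C$. There are natural maps
$$z\colon E(Y)\to Y,\qquad \nu\colon E(Y)\to N(C),$$
given by evaluating at $z_c$ and by restricting to $B_c$. The composite of $z$ with $Y\to C$ is $\varepsilon\nu$.

**Lemma 3.4.** *Let $e$ be an $m$-boundary in $E(Y)$, with $m>j$, and let $w=(c,\varphi)$ be a filler of $\nu(e)$. Suppose that $Y\to C$ has lifts over $\varphi(p)$ for every variable $p$ of $c$.*

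1. *Then $e$ has a filler whose image under $\nu$ is $w$.*
2. *Suppose also that $Y\to C$ has lifts over the identities of dimension $>m$ on $\varepsilon(w)$. If $y$ is a filler of $z(e)$ lying over $\varepsilon(w)$, then the filler of $e$ can be chosen so that its image under $z$ is $y$.*

*Proof.* The boundary $e$ is a map $J_{\partial c}\to Y$. By hypothesis, it extends to $J_c^-$ over $\varphi$. For (1), extend to $J_c$ using a retraction of $I_m$. For (2), send $z_c$ to $y$. The remaining generators of $I_m$ have dimension $>m$ and must lie over identities on $\varepsilon(w)$, so we can choose their images in order of dimension. ∎

**Proposition 3.5.** *There is a natural algebra structure on $E(Y)$ for which $z$ and $\nu$ are maps of algebras.*

*Proof.* In dimensions $\leq j$, the globular set $E(Y)$ coincides with $FB$, and we use the operations of $FB$. Let $g$ have dimension $m>j$, and suppose that the operations of lower dimension have been defined.

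A map $\rho_g\to E(Y)$ consists of a map $x\colon\rho_g\to M$ and a map $J_x\to Y$ under $FB$ whose composite to $C$ factors through $TB_x$. For each $x$ there is therefore a universal example $a\colon\rho_g\to E(J_x)$, where $J_x$ lies over $TB_x$.

The cells $s(g)(a)$ and $t(g)(a)$ form a boundary in $E(J_x)$. Its images under $z$ and $\nu$ have fillers $g(za)$ and $g(\nu a)$, and these have the same image in $TB_x$. Since $J_x$ is a resolution, Lemma 3.4(2) gives a filler with these two images. We call it $g(a)$, and define $g$ on every $E(Y)$ by naturality. ∎

The cell $g(a)$ is a map $J_{g(x)}\to J_x$. We call these maps the **structure maps** of $g$.

**Remark 3.6.** When there are no variables, the only property of $FB\to TB$ used above is that it is a resolution. So assume $\mathrm H(-1)$, let $A\to C_0$ be any resolution, and let $\varepsilon\colon M\to C_0$ be any map of algebras. Then 3.3–3.5 hold with $j=-1$, with $A$ in place of $FB$ and all $FB_c$, with $C_0$ in place of all $TB_c$, and with $N(C)=M$.

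## 4. Expansions preserve resolutions

**Theorem 4.1.** *Every expansion of a resolution is a resolution.*

The proof is by downward induction on the level. An expansion of level $k$ only adds $k$-cells, so it creates no new lifting problems. Thus $\mathrm H(k-1)$ holds. In the rest of this section we fix $0\leq j<k$, assume $\mathrm H(j)$, and treat expansions by a given $j$-interval $I$.

### 4.1. Gluing resolutions

**Lemma 4.2.** *Let $A\to A'$ be a cell extension by generators of dimension $>j$, where $A$ and $A'$ are resolutions of $C_0$ and the map is over $C_0$. Let $X$ be a resolution of $C$, and let $A\to X$ be a map over a functor $C_0\to C$. Then $X\amalg_AA'$ is a resolution of $C$.*

*Proof.* Fix an $m$-interval $I_m$ for each $m>j$. Call a map $I_m\to A'$ admissible if its composite to $C_0$ factors through $TD_m$. The small object argument gives a factorization
$$A\to \tilde A\xrightarrow{p}A'$$
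in which the first map is a transfinite composite of expansions of level $>j$, and every admissible map $I_m\to A'$ lifts to $\tilde A$, starting at any given lift of $i_0$. By $\mathrm H(j)$, the algebra $\tilde A$ is a resolution of $C_0$.

We claim that $p$ is acyclic. It is bijective in dimensions $\leq j$. Take an $m$-boundary in $\tilde A$, with $m>j$, and a filler $b$ of its image in $A'$. Choose a filler $a$ in $\tilde A$ with the same image in $C_0$ as $b$. Since $A'\to C_0$ is acyclic, the pair $(p(a),b)$ extends to an admissible map $I_m\to A'$. Lift it starting at $a$. The image of $i_1$ is the required lift of $b$.

It follows that $A'$ is a retract of $\tilde A$, under $A$ and over $C_0$. Hence $X\amalg_AA'$ is a retract over $C$ of $X\amalg_A\tilde A$, which is a resolution by $\mathrm H(j)$. ∎

### 4.2. Expanding a pasting diagram

**Lemma 4.3.** *Let $\rho$ be a pasting diagram, and let $X$ be obtained from $F\rho$ by one expansion by $I$ at each $j$-cell of $\rho$. Then $X$ is a resolution of $T\rho$.*

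*Proof.* For a $j$-cell $b$ of $\rho$, let $b'$ be the new $j$-cell adjoined by the expansion. Let $B$ be the globular set consisting of $\rho$ and the cells $b'$. Then $X$ is a cell extension of $FB$ by generators of dimension $>j$.

By Lemma 2.3(2), a cell of $X$ which lies over $b$, or over an identity on $b$, belongs to the copy of $I$ attached at $b$. Therefore

$(*)$ *the map $X\to T\rho$ has lifts over the identities of dimension $>j$ on the $j$-cells of $\rho$.*

**A pattern.** For a strict category $C$ under $B$, we define a strict category $N_0(C)$ and a functor $\varepsilon\colon N_0(C)\to C$, by recursion on $j$. Write $\rho=[\rho_1,\dots,\rho_r]$.

If $j=0$, the objects of $N_0(C)$ are $a$ and $a'$, for $0\leq a\leq r$. For $x\in\{a,a'\}$ and $y\in\{b,b'\}$, the hom from $x$ to $y$ is empty if $a>b$, is $C(x,y)$ if $a=b$, and is
$$C(x,a)\times T\rho_{a+1}\times C(a+1,a+1)\times\dots\times T\rho_b\times C(b,y)$$
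if $a<b$. Composition concatenates two such lists and composes the two adjacent entries in $C$. The functor $\varepsilon$ composes the whole list in $C$.

If $j>0$, let $A_a$ be the result of the construction for $\rho_a$ and $j-1$, applied to $C(a-1,a)$. We set $N_0(C)=[A_1,\dots,A_r]$, and let $\varepsilon$ be induced by the functors $A_a\to C(a-1,a)$.

Let $M_0$ be the value of $N_0$ at the terminal strict category. The following facts are read off from the definition.

* In dimensions $\leq j$, both $N_0(C)$ and $M_0$ coincide with $TB$.
* For $m>j$, an $m$-cell of $N_0(C)$ is an $m$-cell $c$ of $M_0$ together with a finite list of $m$-cells of $C$. Each entry has a $j$-source and a $j$-target prescribed by $c$, and these belong to $\{b,b'\}$ for some $j$-cell $b$ of $\rho$.
* The only cells from $b$ to $b$ in $T\rho$ are identities, so $N_0(T\rho)=M_0$. The functor $\varepsilon\colon M_0\to T\rho$ has unique lifts in dimensions $>j$.

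So $N_0$ is a pattern on $B$, where $B_c$ is obtained from $B$ by attaching one globe for each entry of the list.

We now make this pattern $j$-exact. Let $M$ coincide with $FB$ in dimensions $\leq j$. For $m>j$, let an $m$-cell of $M$ be an $m$-boundary in $M$ together with a filler of its image in $M_0$. There is a unique way to extend the operations of $FB$ of dimension $\leq j$ so that $M\to M_0$ is a map of algebras. Then
$$N(C)=M\times_{M_0}N_0(C)$$
is a $j$-exact pattern. We have $N(T\rho)=M$, and $M\to T\rho$ has unique lifts in dimensions $>j$.

**The map $E(X)\to T\rho$ is acyclic.** In dimensions $\leq j$ the algebra $E(X)$ coincides with $FB$, which contains $F\rho$ and has the same cells of dimension $<j$. So there are lifts in dimensions $\leq j$. In higher dimensions, we first lift along $M\to T\rho$ and then apply Lemma 3.4(1). Its hypothesis holds by $(*)$, because all variables lie over identities on $j$-cells of $\rho$.

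**The map $z\colon E(X)\to X$ has a section.** We define a map of algebras $\sigma\colon X\to E(X)$ on generators. In dimensions $\leq j$ it is the identity.

Next we treat the cells of $\rho$. There is a map of globular sets $w\colon\rho\to N(TB)$ such that $\varepsilon w$ is the inclusion. It sends a cell of dimension $\leq j$ to itself. It sends a higher cell to its unique compatible lift in $M$, with all entries of the list equal to identities. Apply Lemma 3.4(2) to $FB\to TB$, in order of dimension. We obtain a map $\rho\to E(FB)$ whose composite with $z$ is the inclusion. We compose it with $E(FB)\to E(X)$.

Finally, let $y$ be a generator of dimension $>j$ in one of the copies of $I$, and suppose that $\sigma$ is defined on its boundary. The image of $y$ in $T\rho$ is an identity on a $j$-cell of $\rho$. It lifts uniquely to a filler of $\nu\sigma(\partial y)$ in $M$. By $(*)$, Lemma 3.4(2) applies and gives $\sigma(y)$, with $z\sigma(y)=y$.

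So $X$ is a retract of $E(X)$ over $T\rho$, and $X\to T\rho$ is acyclic. ∎

### 4.3. Cylinders

We now construct a coglobular algebra $K_m$ over $TD_m$, with two maps $v,z\colon FD_m\to K_m$ over $TD_m$. For $m<j$ we set $K_m=FD_m$, with $v=z$ the identity. We set $K_j=I$, with $v=i_0$ and $z=i_1$.

For a globular set $Z$, let $K(Z)$ be the colimit of the $K_m$ indexed by the cells of $Z$. For $m\geq j$, let $K_m^v$ be obtained from $K(\partial D_m)$ by adjoining a filler $v$ of the boundary $v\colon\partial D_m\to K(\partial D_m)$. Define $K^z_m$ in the same way, and let $K_m^{vz}$ be obtained by adjoining both fillers.

**Lemma 4.4.** *One can choose each $K_m$, for $m\geq j$, to be a cell extension of $K_m^{vz}$ by generators of dimension $>m$, in such a way that $K_m^v$, $K_m^z$ and $K_m$ are resolutions of $TD_m$. Then $K(\rho)$ is a resolution of $T\rho$ for every pasting diagram $\rho$.*

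*Proof.* For $m=j$ we have $K_j^v=K_j^z=FD_j$ and $K_j^{vz}=F\partial D_{j+1}$, so $K_j=I$ has the required properties.

Suppose that the $K_i$ have been chosen for $i<m$, where $j<m\leq k+1$. Let $\rho$ be a pasting diagram and let $Z\subset\rho$ consist of its cells of dimension $<m$. The pushout
$$F\rho\amalg_{FZ}K(Z),$$
formed using $v$, is obtained from $F\rho$ by one pushout of $K_i^v\to K_i$ for each $i$-cell of $\rho$ with $j\leq i<m$. It is a resolution of $T\rho$, by Lemma 4.3 for $i=j$ and by Lemma 4.2 for $i>j$. The same holds for $z$, using the reverse of $I$.

If $m\leq k$, take $\rho=D_m$. We see that $K_m^v$ and $K_m^z$ are resolutions. The algebra $K_m^{vz}$ contains $K_m^v$ and has the same cells of dimension $<m$, so it has lifts in dimensions $\leq m$. We obtain $K_m$ by adjoining solutions to all lifting problems of dimension $m+1,\dots,k$ in turn. The case $m=k+1$ gives the last statement. ∎

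For an algebra $Y$ over a strict category $C$, let $\mathrm{Cyl}(Y)$ be the globular set whose $m$-cells are the maps $K_m\to Y$ whose composite to $C$ factors through $TD_m$. It has two projections $v,z$ to $Y$, which have the same composite to $C$.

**Proposition 4.5.**

1. *The projections $v,z\colon\mathrm{Cyl}(Y)\to Y$ are acyclic.*
2. *Suppose that $Y\to C$ is acyclic, and let $e$ be an $m$-boundary in $\mathrm{Cyl}(Y)$, with $m\geq j$. Any fillers of $v(e)$ and $z(e)$ with the same image in $C$ are the projections of a filler of $e$.*
3. *There is a natural algebra structure on $\mathrm{Cyl}(Y)$ for which $v$ and $z$ are maps of algebras.*

*Proof.* (1) The projections are bijective in dimensions $<j$. For $m\geq j$, a lifting problem for $v$ is a map $K_m^v\to Y$ whose composite to $C$ factors through $TD_m$. Since $K_m^v$ is a resolution, the cell extension $K_m^v\to K_m$ has a retraction over $TD_m$, and this solves the problem. The same argument applies to $z$.

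(2) Lift along the cell extension $K_m^{vz}\to K_m$.

(3) In dimensions $<j$ we use the operations of $Y$. Let $g$ have dimension $\geq j$, and suppose that the operations of lower dimension are defined. Let $a\colon\rho_g\to\mathrm{Cyl}(K(\rho_g))$ be the universal example. Since $K(\rho_g)$ is a resolution, (2) gives a filler of the boundary $(s(g)(a),t(g)(a))$ with projections $g(va)$ and $g(za)$. We call it $g(a)$ and extend by naturality. ∎

### 4.4. The inductive step

*Proof of Theorem 4.1.* Let $X$ be a resolution of $C$, and let $X^+$ be its expansion by $I$ at a $j$-cell $x$. Let
$$P(X,X^+)\subset\mathrm{Cyl}(X^+)$$
be the subalgebra of cells whose $v$-projection lies in $X$. By Proposition 4.5(1), it is acyclic over $X$, and hence over $C$. So it is enough to construct a section of $z\colon P(X,X^+)\to X^+$.

Since $X$ is cellular, $z\colon\mathrm{Cyl}(X)\to X$ has a section $\sigma$ which is a map of algebras. We must extend $\sigma$ over the attached interval. The cell $\sigma(x)$ is a map $I\to X$ which sends $i_1$ to $x$. Suppose that it factors as
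$$I\to R\to X,$$
where $R$ is a resolution of $TD_j$, the first map is over $TD_j$, and the second is over $TD_j\to C$. Suppose also that the expansion $R^+$ of $R$ by $I$ at the image of $i_1$ is a resolution.

Then $z\colon P(R,R^+)\to R^+$ has lifts in dimensions $\geq j$. Indeed, we can choose the $v$-projection of the lift in $R$, because $R$ is a resolution, and then apply Proposition 4.5(2) to $R^+$. So the attached interval $I\to R^+$ lifts to $P(R,R^+)$, with $i_0$ sent to the given cell $I\to R$ of $\mathrm{Cyl}(R)$. Composing with $P(R,R^+)\to P(X,X^+)$ gives the required extension of $\sigma$.

It remains to find $R$. Suppose first that $x$ is a generator of $X$. In constructing $\sigma$ we may then choose $\sigma(x)$ to be the composite of a retraction $I\to FD_j$ with $x$. We take $R=FD_j$, so that $R^+=I$. This proves the theorem for expansions at generators.

For general $x$ we take $R=I$. Then $R^+$ is an expansion of a resolution at the generator $i_1$, so it is a resolution by the case just proved. ∎

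## 5. Finitely many operations suffice

In Sections 5.1 and 5.2 we assume that our contractible $k$-signature $\mathcal O$ has finitely many operations of dimension $<k$. By Theorem 4.1, the results of Section 3 now apply to every pattern, regarded as $(-1)$-exact.

### 5.1. Finite intervals

**Proposition 5.1.** *There is a finite $j$-interval for every $0\leq j\leq k$.*

*Proof.* We use induction on $k$ and downward induction on $j$. The algebra $F\partial D_{k+1}$ is a finite $k$-interval, so let $j<k$.

Take a finite $j$-interval for the underlying $(k-1)$-signature. Adjoin $k$-dimensional generators as in Section 2.3, to obtain a $j$-interval $I$ with finitely many generators of dimension $<k$. We show that finitely many of its $k$-dimensional generators suffice. Fix $m$-intervals $I_m$ for all $m$, choosing them finite for $m>j$.

Put $S=\partial D_{j+1}$. Let $M$ be the result of applying $\Sigma^j$ to the groupoid with two uniquely isomorphic objects. It is a finite strict category which coincides with $TS$ in dimensions $\leq j$. The functor $M\to TD_j$ has unique lifts in dimensions $>j$.

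We apply Remark 3.6 to $M$ and the resolution $I\to TD_j$. In dimensions $\leq j$ we make particular choices. Namely, we first carry out Construction 3.3 and Proposition 3.5 for the constant pattern on $S$, and then push out the algebras $J_c$ and the structure maps along $FS\to I$. So the formulas for the structure maps of operations of dimension $\leq j$ involve no $k$-dimensional generators of $I$.

Using Lemma 3.4(2), we define a map of algebras $\sigma\colon I\to E(I)$ in dimensions $<k$, with $z\sigma$ the identity. For the generators in $S$, we apply the lemma to the constant pattern and $FS\to TS$, and then push out. For the other generators we apply it to $I\to TD_j$, using the unique compatible colour.

Let $I^\circ\subset I$ be spanned by all generators of dimension $<k$, together with the $k$-dimensional generators of $I$ which occur in one of the following terms.

1. The terms $n_c$, for colours $c$ of dimension $k$.
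2. The images of the generators of $J_{\partial c}\to J_c$ under the structure maps $J_c\to J_x$ of the operations of dimension strictly between $j$ and $k$.
3. The images of the generators of $J_{\partial c}\to J_c$ under $\sigma(y)\colon J_c\to I$, for generators $y$ of dimension strictly between $j$ and $k$.

There are finitely many such terms. Indeed, there are finitely many colours, operations and generators $y$ to consider, and each extension $J_{\partial c}\to J_c$ in (2) and (3) is an expansion by a finite interval. So $I^\circ$ is finitely generated. It contains all cells of $I$ of dimension $<k$.

Call a cell $(c,f)$ of $E(I)$ **small** if $f$ sends all the generators of the extension $I\to J_c$ into $I^\circ$. Small cells are closed under sources and targets. They are closed under operations of dimension $\leq j$, by our particular choices. They are closed under the other operations of dimension $<k$, by (2) and induction on dimension. By the choice of $\sigma$ on $S$, by (3), and by induction on dimension, $\sigma$ sends every cell of dimension $<k$ to a small cell.

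Now take a $k$-boundary $e$ in $I$ and a filler $u$ of its image in $TD_j$. Let $c$ be the colour over $u$ which fills the colour of $\sigma(e)$. The boundary $\sigma(e)$ is a map $J_{\partial c}\to I$, and it sends $n_c$ to a filler of $e$ over $u$. By (1) and smallness, this filler lies in $I^\circ$. So $I^\circ$ is a finite $j$-interval. ∎

### 5.2. Cutting a pasting diagram

**Definition 5.2.** For $0\leq j<k$ we define the **cut pattern** on $D_j$. Let $C$ be a strict category with a $j$-cell $b$. Let $H$ be the iterated hom of $C$ whose objects are the $j$-cells parallel to $b$. If $j=0$, then $H=C$.

Let $H^{\mathrm{cut}}$ have two objects $a^-,a^+$ for each object $a$ of $H$, and homs
$$H^{\mathrm{cut}}(a^-,d^-)=H^{\mathrm{cut}}(a^+,d^+)=H(a,d),$$
$$H^{\mathrm{cut}}(a^-,d^+)=H(a,b)\times H(b,d),\qquad H^{\mathrm{cut}}(a^+,d^-)=\emptyset.$$
Composition in $H$ defines both the composition of $H^{\mathrm{cut}}$ and a functor $H^{\mathrm{cut}}\to H$. We set $N(C)=\Sigma^jH^{\mathrm{cut}}$, and let $\varepsilon$ be the induced functor to $C$.

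The colours form the finite strict category $\Sigma^j(-\to+)$. The colours $-$ and $+$, and the identities on them, have one variable each. The arrow from $-$ to $+$, and the identities on it, have two variables each. The other colours lie in $T\partial D_j$ and have no variables.

Every pasting diagram is either a globe $D_j$, or has the form
$$\pi=\Sigma^j[\pi_1,\dots,\pi_r]\quad\text{with } r\geq2.$$
To each $\pi$ we associate a pattern on $D_j$, a map $q\colon\pi\to W$ under $D_j$, and maps
$$\tau_\pi\colon\pi\to N(T\pi),\qquad\tau_W\colon W\to N(TW).$$
Here $W$ is a finite globular set which depends only on the pattern.

If $\pi=D_j$, we use the constant pattern on $D_j$. We take $W=D_j$, with $q$ the identity and $\tau_\pi=\tau_W$ the inclusion into $TD_j$.

Otherwise we use the cut pattern, with $b$ the $j$-cell numbered $1$. We take $W=\Sigma^jW_0$. Here $W_0$ has objects $0,1,2$, has the terminal globular set as its hom from $0$ to $1$, from $1$ to $2$ and from $2$ to $2$, and has no other cells. The map $q$ sends the $j$-cell $a$ to $\min(a,2)$. Both $\tau_\pi$ and $\tau_W$ are defined by the following rules.

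* A $j$-cell $a$ goes to $a^-$ if $a\leq1$ and to $a^+$ if $a\geq2$.
* A higher cell $p$ from $1$ to $2$ goes to the pair $(\mathrm{id}_b,p)$.
* Every other cell goes to its own copy.

In both cases $\varepsilon\tau_\pi$ and $\varepsilon\tau_W$ are the inclusions, and $N(Tq)\tau_\pi=\tau_Wq$. Since $N(T\pi)$ is strict, $\tau_\pi$ extends to a functor $T\pi\to N(T\pi)$, which is a section of $\varepsilon$.

When $\pi$ is not a globe, it contains the two smaller pasting diagrams
$$\pi'=\Sigma^j[\pi_1],\qquad\pi''=\Sigma^j[\pi_2,\dots,\pi_r].$$
For every $k$-cell $u$ of $T\pi$, **each variable of $\tau_\pi(u)$ takes its value in $T\pi'$ or in $T\pi''$**. This is because its $j$-source and $j$-target are either both $\leq1$ or both $\geq1$.

*Proof of Theorem 1.3.* We may assume $k\geq1$. Fix finite intervals $I_m$, using Proposition 5.1. For each of the $2k+1$ patterns above, carry out Construction 3.3 and Proposition 3.5. Each pattern has finitely many colours, and each $J_c$ is finitely generated.

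For each pattern, use Lemma 3.4(2) to choose a map of globular sets
$$\sigma_W\colon W\to E(FW)$$
such that $z\sigma_W$ is the inclusion and $\nu\sigma_W=\tau_W$.

Let $\mathcal Q\subset\mathcal O$ consist of all operations of dimension $<k$, together with the operations of dimension $k$ which occur in one of the following terms, for one of these patterns.

1. The terms $n_c$.
2. The images of generators under the structure maps of the operations of dimension $<k$.
3. The images of generators under the maps $\sigma_W(p)\colon J_c\to FW$, for $p\in W$.

There are finitely many such terms, so $\mathcal Q$ is finite. We show that it is contractible.

The free $\mathcal Q$-algebra $F_{\mathcal Q}\pi$ consists of the terms of $F\pi$ which only use operations in $\mathcal Q$. It contains all cells of dimension $<k$. So we only need to show that $F_{\mathcal Q}\pi\to T\pi$ has lifts over $k$-cells. We do this by induction on the number of cells of $\pi$.

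Call a cell $(c,f)$ of $E(F\pi)$ **small** if $f$ sends every generator of $J_c$ into $F_{\mathcal Q}\pi$. By (2), small cells are closed under the operations of dimension $<k$.

Let $p$ be a cell of $\pi$, and let $c$ be the colour of $\tau_\pi(p)$. The two maps
$$\sigma_W(q(p))\colon J_c\to FW\qquad\text{and}\qquad J_c\to TB_c\xrightarrow{\ \tau_\pi(p)\ }T\pi$$
agree in $TW$. By Lemma 2.3(1), they define a map $\sigma(p)\colon J_c\to F\pi$. By the same pullback property, this gives a map of globular sets $\sigma\colon\pi\to E(F\pi)$ with $z\sigma(p)=p$ and $\nu\sigma=\tau_\pi$. A term of $F\pi$ uses the same operations as its image in $FW$, so $\sigma(p)$ is small by (3).

Extend $\sigma$ to a map of algebras $F\pi\to E(F\pi)$. Then $z\sigma$ is the identity, and $\nu\sigma$ is the composite of $F\pi\to T\pi$ with $\tau_\pi$. Moreover, $\sigma$ sends every cell of dimension $<k$ to a small cell.

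Now let $e$ be a $k$-boundary in $F\pi$, and let $u$ be a filler of its image in $T\pi$. Write $\tau_\pi(u)=(c,\varphi)$. The boundary $\sigma(e)$ is a map $J_{\partial c}\to F\pi$ which sends all generators into $F_{\mathcal Q}\pi$. We extend it over the variables of $c$.

If $\pi$ is a globe, there are no variables. Otherwise, let $p$ be a variable. Then $\varphi(p)$ lies in $T\pi'$ or $T\pi''$, say in $T\pi'$. By Lemma 2.3, the image of the boundary of $p$ lies in $F\pi'$. By the inductive hypothesis, it has a filler in $F_{\mathcal Q}\pi'$ over $\varphi(p)$.

We obtain a map $J_c^-\to F\pi$ over $\varphi$ which sends all generators into $F_{\mathcal Q}\pi$. It sends $n_c$ to a filler of $z\sigma(e)=e$ lying over $\varepsilon\tau_\pi(u)=u$. By (1), this filler lies in $F_{\mathcal Q}\pi$. ∎

### 5.3. The signature $\mathcal Q$

*Proof of Theorem 1.1.* Suppose we have a finite contractible $(k-1)$-signature contained in $\mathcal L$. Add all the $k$-dimensional operations of $\mathcal L$ whose source and target are terms in this signature. The result is a contractible $k$-signature, because it has lifts over all total composites. Theorem 1.3 reduces it to a finite contractible $k$-signature with the same operations of dimension $<k$. Continuing in this way gives $\mathcal Q$.

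If a signature with finitely many operations in each dimension is given in advance, we carry out the same procedure, and at the end of stage $k$ we also add its operations of dimension $k$. This only adds $k$-cells to free algebras, so the $k$-signature remains contractible.

It remains to make stage $k$ effective. The proof of Theorem 1.3 starts by choosing finitely many finite objects: the algebras $I_m$, the terms $n_c$, the structure maps of the operations of dimension $<k$, and the maps $\sigma_W$. The acyclicity of $I_m\to TD_m$ is used only to show that the other objects exist. The rest of that proof uses only the equations these objects satisfy, and it uses the algebra structure of $E(F\pi)$ only in dimensions $<k$.

These equations prescribe sources, targets, the values on $B$ and on the cells $z_c$, and the images in the relevant strict categories. Each can be checked on generators. So they amount to finitely many equalities between terms, and between cells of free strict categories on finite globular sets. Both kinds of equality are decidable.

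We can therefore enumerate all candidate choices, without requiring $I_m\to TD_m$ to be acyclic, until we find one which satisfies the equations. The search terminates because we have shown that such a choice exists. Any choice it finds determines a finite contractible $k$-signature. ∎

## 6. A finite description of weak $n$-categories

In this section we take $k=n+1$, and we truncate signatures in this dimension.

**Definition 6.1.** Let $\mathcal O$ be a contractible signature. An **$\mathcal O$-$n$-category** is an algebra which has exactly one $(n+1)$-cell from each $n$-cell to itself, and no other $(n+1)$-cells. A **surjective equivalence** is an acyclic map of such algebras.

Thus a surjective equivalence is surjective on objects, full in dimensions $1,\dots,n$, and injective on parallel $n$-cells.

An $\mathcal O$-$n$-category is the same thing as an $n$-globular set with the operations of dimension $\leq n$, subject to one equation
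$$s(g)(x)=t(g)(x)$$
for each operation $g$ of dimension $n+1$. Here $x$ ranges over the labellings of the pasting diagram obtained from $\rho_g$ by collapsing its $(n+1)$-cells. For $\mathcal O=\mathcal Q$, this is a finite list of operations and equations.

*Proof of Theorem 1.2.* (1) Let $B$ be an $n$-globular set, and let $y,y'$ be parallel $n$-cells of $F_{\mathcal Q}B$ with the same image in $TB$. By contractibility there is an $(n+1)$-cell from $y$ to $y'$. So they are identified by every map to a $\mathcal Q$-$n$-category.

Conversely, identifying all such pairs is compatible with the operations of dimension $\leq n$. The quotient satisfies the equations, because the two sides of each equation are parallel and have the same image in $TB$. So this quotient is the free $\mathcal Q$-$n$-category on $B$.

(2) By induction on dimension, we choose for each operation $g$ of $\mathcal L$ a term $r(g)\in F_{\mathcal Q}\rho_g$ over the total composite. Its source and target are obtained from $s(g)$ and $t(g)$ by substituting $r(h)$ for each operation $h$. Such a term exists because $\mathcal Q$ is contractible, and we take $r(g)=g$ when $g\in\mathcal Q$. Letting $g$ act by $r(g)$ defines a functor $V$, and $UV$ is the identity.

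Now let $Y$ be an $\mathcal L$-$n$-category, regarded as an algebra over the terminal strict category. Form the globular set $\mathrm{Cyl}(Y)$ of Section 4.3, for the signature $\mathcal L$ and $j=0$. Repeat the proof of Proposition 4.5(3), this time choosing the filler $g(a)$ to have projections $g(va)$ and $r(g)(za)$. This is possible because these two cells have the same image in $T\rho_g$. We obtain a natural span of $\mathcal L$-algebras
$$Y\xleftarrow{\ v\ }\mathrm{Cyl}(Y)\xrightarrow{\ z\ }VUY,$$
whose maps are acyclic by Proposition 4.5(1).

Finally, we check that $\mathrm{Cyl}(Y)$ is an $\mathcal L$-$n$-category. By Lemma 4.4, the algebra $K_n$ is obtained from $K_n^{vz}$ by adjoining $(n+1)$-cells. So an $n$-cell of $\mathrm{Cyl}(Y)$ is determined by its boundary and its two projections. Since $K_{n+1}=K_{n+1}^{vz}$, an $(n+1)$-cell is a pair of parallel $n$-cells with equal projections, and hence a pair of equal $n$-cells. ∎
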